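# LOCAL QUASI-LIKELIHOOD WITH A DATA-DRIVEN GUIDE

Claude

*Autonomous unpublished manuscript*

A parametric guide can lower the bias of a local quasi-likelihood estimator without raising its variance. Fan, Wu and Feng [*Ann. Statist.* **37** (2009) 4153–4183] proved this for a concave quasi-likelihood, a nonvanishing root-$n$ consistent guide and nonrandom tuning parameters, with the bandwidth $h$ in a restricted range. We prove asymptotic normality whenever $h\to0$ and $nh\to\infty$, without concavity, for a guide that may depend on the sample in any way and need not converge. At a simple zero of the guide we find a different limit, and show that the integrated squared error can then be no smaller in order than $n^{-1/2}$. Finally, for fits of odd degree, we prove that cross-validation selects the guide, the form of the correction and the bandwidth jointly, with a loss asymptotically equal to the smallest attainable one. For analytic families of guides, this holds with no remainder term and no nondegeneracy assumption.

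**1. Introduction.** The quasi-likelihood method of Wedderburn (1974) fits a regression model from a link function and a mean–variance relation alone. Fan, Heckman and Wand (1995) combined it with local polynomial fitting, so that the regression function need not have a parametric form.

Often the rough shape of the function is known. One can then fit a parametric guide and smooth only the correction to it. This idea was developed by Hjort and Glad (1995) and Naito (2004) for densities, and by Glad (1998) and Martins-Filho, Mishra and Ullah (2008) for least squares. Fan, Wu and Feng (2009), henceforth FWF, brought it to quasi-likelihood through a family of corrections indexed by an exponent $\gamma$. Their main theorem says that the guided estimator of degree $p\ge1$ is asymptotically normal, with the usual variance and a bias that depends on the guide. It requires a strictly concave quasi-likelihood, a fixed or root-$n$ consistent guide that does not vanish at the point of interest, and nonrandom $\gamma$ and $h$ with $nh^{2p+1}\to\infty$ and $nh^{2p+3}=O(1)$. FWF recommend choosing $\gamma$ from the data, but leave the theory of that choice open.

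The method has since been carried to additive models [Fan et al. (2013)], varying coefficient models [Davenport, Maity and Wu (2015)] and censored responses [Talamakrouni, El Ghouch and Van Keilegom (2017)]. The work closest to our selection result is that of Lee et al. (2020), extended by Hong, Lee and Park (2023). For least squares, they choose the parametric start by a projection in the metric that governs the bias, which protects against a poor parametric family. Li and Zhang (2026) and Zhou (2026) obtain minimax rates when the guide is an external predictor. Optimality results for cross-validated smoothing parameters include Härdle and Marron (1985), Li (1987), Xia and Li (2002) and Richter and Dahlhaus (2019); see Zhang (2008) for local likelihood. We know of no such result for the joint choice of a guide, an exponent and a bandwidth.

In this work we remove the restrictions on the bandwidth, on concavity and on how the guide is estimated, and we determine what happens at a zero of the guide. We then show that the fully data-driven estimator is asymptotically as good as the best member of its family, and that it remains asymptotically normal.

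Section 2 sets up the estimators. Section 3 gives their pointwise limits, and Section 4 treats the selection problem. Section 5 discusses what remains open. Conditions and proofs are collected in the Appendix.

**2. Quasi-likelihood with a guide.** Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d. copies of $(X,Y)$, where $X$ has density $f$ on $[0,1]$. Write $\mu(x)$ and $v(x)$ for the conditional mean and variance of $Y$, and put $\varepsilon=Y-\mu(X)$. Given a link $g$ with inverse $m$, the target is $\eta_0=g(\mu)$. Let $V$ be a working variance function, not necessarily correct, and let $\theta$ be a primitive of $m'/V(m)$. Define

$$
\ell(t,y)=\int_0^t\{y-m(s)\}\theta'(s)\,ds,\qquad d(t_0,t)=\int_{t_0}^t\{m(s)-m(t_0)\}\theta'(s)\,ds\ \ge0 .
$$

Up to a function of $y$, $\ell(t,y)$ is the quasi-log-likelihood $Q(m(t),y)$. Primes on $\ell$ denote derivatives in $t$. We have

$$
\ell(t,Y)-\ell(\eta_0(X),Y)=\varepsilon\{\theta(t)-\theta(\eta_0(X))\}-d(\eta_0(X),t).\tag{2.1}
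$$

A *guide* is a pair of functions $(G,w)$. With $Z(z)=(1,z,\dots,z^p)^T$, the local model at $x$ is

$$
\eta_\beta(u)=G(u)+w(u)\,\beta^TZ\{(u-x)/h\}.
$$

Let $K_h=K(\cdot/h)/h$, and let $\hat\beta$ maximize

$$
\sum_{i=1}^n\ell(\eta_\beta(X_i),Y_i)K_h(X_i-x)\tag{2.2}
$$

over all of $\mathbb R^{p+1}$. The estimator is $\hat\eta(x)=\eta_{\hat\beta}(x)$, defined arbitrarily if no maximizer exists. The choice $(G,w)=(0,1)$ gives the unguided estimator. The choice $G=\eta(\cdot,\hat\alpha)$, $w=|G|^\gamma$ gives the FWF family at points where the parametric fit $\eta(\cdot,\hat\alpha)$ is nonzero. Rescaling $w$ does not change $\hat\eta$.

The noise-free counterpart $\bar\beta$ maximizes $\int\ell(\eta_\beta(u),\mu(u))K_h(u-x)f(u)\,du$ with the same $G$, $w$ and $h$. We put $\bar\eta(x)=\eta_{\bar\beta}(x)$.

**3. Asymptotic properties.** Let $D=\{z\in[-1,1]:x+hz\in[0,1]\}$ and

$$
N=\int_DZZ^TK,\quad N_1=\int_DzZZ^TK,\quad T=\int_DZZ^TK^2,\quad \mathbf s_k=\int_Dz^{p+k}ZK .
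$$

Let $\mathbf e_0=(1,0,\dots,0)^T$. The interior equivalent kernel is $K^*=\mathbf e_0^TN^{-1}ZK$, computed with $D=[-1,1]$. Finally, put

$$
\rho=(m'\theta')(\eta_0),\qquad \sigma^2=v/\{m'(\eta_0)^2f\}.
$$

3.1. *Asymptotic properties with an arbitrary guide.* A sequence of random functions is called *tight in $C^k$* if there is a neighborhood of the point under study on which, with probability arbitrarily close to one for large $n$, the functions lie in a fixed compact subset of $C^k$.

THEOREM 1. *Assume* (A1)–(A4). *Let $p\ge0$, $x=x_n\to x_0\in[0,1]$, $h_n\to0$ and $nh_n\to\infty$. Take $h=h_n$ or, if $K$ is absolutely continuous on $\mathbb R$, any data-dependent $h$ with $h/h_n\to1$ in probability. Let $G$ and $w$ depend on the data in any way, with $w(x)=1$ and $G(x)=O_P(1)$. Suppose that their total variations over $[x-2h_n,x+2h_n]\cap[0,1]$ are $o_P(1)$.*

(i) *With probability tending to one, $\hat\beta$ and $\bar\beta$ exist and are unique, and*

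$$
\frac{\sqrt{nh}}{\sigma(x_0)}\,(N^{-1}TN^{-1})^{-1/2}(\hat\beta-\bar\beta)\xrightarrow{\mathcal D}N(0,I_{p+1}).
$$

(ii) *Put $\phi=(\eta_0-G)/w$, $\beta^0=(h^j\phi^{(j)}(x)/j!)_{j=0}^p$ and $\phi_k=\phi^{(p+k)}(x)/(p+k)!$. If $\eta_0$, $G$ and $w$ are tight in $C^{p+1}$, then*

$$
\bar\beta-\beta^0=h^{p+1}\phi_1N^{-1}\mathbf s_1+o_P(h^{p+1}).
$$

*If they are tight in $C^{p+2}$, $p\ge1$ and $f\in C^1$, then, with $a=\rho fw^2$, the remainder equals*

$$
h^{p+2}N^{-1}\Big\{\phi_2\mathbf s_2+\phi_1\frac{a'(x)}{a(x)}\big(\mathbf s_2-N_1N^{-1}\mathbf s_1\big)\Big\}+o_P(h^{p+2}).
$$

REMARK 1. Since $\hat\eta(x)-\eta_0(x)=\hat\beta_0-\beta_0^0$, the bias is $\mathbf e_0^T(\bar\beta-\beta^0)$. For the FWF family, part (ii) gives their formulas. Their limit law therefore holds for any $\hat\alpha$ and $\hat\gamma$ that converge in probability, however slowly, provided that $\alpha\mapsto\eta(\cdot,\alpha)$ is continuous into the relevant $C^k$ and the limiting guide is nonzero at $x_0$. Without convergence, the theorem still holds with a random bias. No sample splitting is used.

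REMARK 2. The condition $nh\to\infty$ cannot be weakened. If it fails, the window is empty with probability bounded away from zero along a subsequence. For even $p\ge2$ at an interior point, the bias is $h^{p+2}(\phi_2+\phi_1a'/a)\int z^{p+2}K^*+o_P(h^{p+2})$. The optimal bandwidth then has order $n^{-1/(2p+5)}$, which Theorem 1 covers and the FWF conditions exclude.

REMARK 3. Condition (A4) holds for binary regression, and for $V\equiv1$, with every link satisfying (A1). Thus the global maximizer behaves well even when (2.2) has several local maxima. We assume a bounded kernel and uniformly integrable squared errors. FWF do not list these conditions, although their proof invokes Lyapounov's condition.

3.2. *Asymptotic properties at a zero of the guide.* FWF exclude zeros of the guide and report no numerical trouble from them. The next result shows that the exclusion matters.

Let $G\in C^1[0,1]$ be nonrandom, with a simple zero at $x_*\in(0,1)$. Let $\gamma>0$, and take $w=|G|^\gamma$ or $w=\operatorname{sgn}(G)|G|^\gamma$. Correspondingly, put $\omega_c(z)=|z+c|^\gamma$ or $\omega_c(z)=\operatorname{sgn}(z+c)|z+c|^\gamma$. Write $\mu_*=\mu(x_*)$. Let $b_c$ maximize

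$$
F_c(b)=\int\ell(\omega_c\,b^TZ,\mu_*)K,
$$

and put $t_c=\omega_c\,b_c^TZ$ and

$$
H_c=-\int\ell''(t_c,\mu_*)\,\omega_c^2ZZ^TK,\qquad
\Sigma_c=\int\big[v(x_*)+\{\mu_*-m(t_c)\}^2\big]\theta'(t_c)^2\omega_c^2ZZ^TK^2 .
$$

THEOREM 2. *Assume* (A1)–(A3) *and $\ell''(t,y)<0$ for all $t$ and all $y$ in the range of $Y$. Let $h\to0$ be nonrandom with $nh\to\infty$. For $x=x_*+ch$ with $c\in\mathbb R$ fixed, $\bar\eta(x)\to t_c(0)$ and*

$$
\sqrt{nh}\,\{\hat\eta(x)-\bar\eta(x)\}\xrightarrow{\mathcal D}N\big(0,\ \omega_c(0)^2\,\mathbf e_0^TH_c^{-1}\Sigma_cH_c^{-1}\mathbf e_0/f(x_*)\big).
$$

*If $\eta_0(x_*)=0$, then $t_c\equiv0$ and $\hat\eta(x)$ is consistent. If $\eta_0(x_*)\ne0$, it is inconsistent for all small $|c|$, and*

$$
\frac{h+(nh)^{-1}}{\int_0^1(\hat\eta-\eta_0)^2}=O_P(1).\tag{3.1}
$$

Since $h+(nh)^{-1}\ge2n^{-1/2}$, one misplaced zero limits the squared error to the rate $n^{-1/2}$, whatever the degree and the bandwidth. The unguided local linear fit attains $n^{-4/5}$. For a guide that changes sign, one should use a nonvanishing weight such as $w=(G^2+c_0)^{\gamma/2}$ with $c_0>0$.

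**4. Selection of the guide, $\gamma$ and the bandwidth.** Let $p$ be odd, and let $\{(G_\lambda,w_\lambda):\lambda\in\Lambda\}$ be a family of guides. For the FWF family, $\lambda=(\alpha,\gamma)$. Let $H_n=[\underline h,\bar h]$ be a range of bandwidths. Define the loss and the cross-validation score by

$$
L(\lambda,h)=\sum_{i=1}^nd\big(\eta_0(X_i),\hat\eta_{\lambda,h}(X_i)\big),\qquad
CV(\lambda,h)=-\sum_{i=1}^n\ell\big(\hat\eta^{(-i)}_{\lambda,h}(X_i),Y_i\big).
$$

Here $\hat\eta^{(-i)}$ omits the $i$th term of (2.2). In an exponential family, $L$ is the Kullback–Leibler loss. Put

$$
B_\lambda=w_\lambda\Big(\frac{\eta_0-G_\lambda}{w_\lambda}\Big)^{(p+1)},\quad
\Theta(\lambda)=\int_0^1B_\lambda^2\rho f,\quad
\kappa=\frac{\int z^{p+1}K^*}{(p+1)!},\quad
\tau=\int_0^1\frac{v}{V(\mu)},
$$

and

$$
\mathcal R(\lambda,h)=\tfrac12\Big\{\kappa^2nh^{2p+2}\Theta(\lambda)+\frac{\tau}{h}\int K^{*2}\Big\}.
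$$

For $p=1$, $\Theta$ is the criterion $\theta_\gamma$ of FWF with the weight $\rho f$. The main difficulty is that $\Theta$ may vanish on a complicated subset of $\Lambda$, near which the noise could dominate the bias. We control this through the following property:

(E) The functions $B_\lambda/\|B_\lambda\|_\infty$, over all $\lambda$ with $B_\lambda\not\equiv0$, are equicontinuous.

PROPOSITION 1. *Let $\eta_0\in C^{p+1}[0,1]$ and assume* (B3). *Then* (E) *holds in each of the following cases:*

(a) *no $B_\lambda$ vanishes identically;*

(b) *$\Lambda\subset\mathbb R^k$, and $\lambda\mapsto(G_\lambda,w_\lambda)$ is real analytic on a neighborhood of $\Lambda$ as a map into $C^{p+1}[0,1]^2$.*

Case (a) allows infinite-dimensional families. Case (b) puts no further condition on $\eta_0$. It covers guides that are linear or analytic in $\alpha$, with $w=|G|^\gamma$ if $G$ has no zero and with $w=(G^2+c_0)^{\gamma/2}$ in general. Property (E) is preserved under finite unions, so the unguided estimator can always be included. Normalizing near a singular set is familiar from the theory of nonidentifiable models [Dacunha-Castelle and Gassiat (1999); Watanabe (2009)].

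THEOREM 3. *Let $p$ be odd, and assume* (A1)–(A4), (B1)–(B3) *and* (E). *With $C_n=-\sum_i\ell(\eta_0(X_i),Y_i)$,*

$$
\sup_{\Lambda\times H_n}\bigg\{\Big|\frac{L}{\mathcal R}-1\Big|+\Big|\frac{CV-C_n}{\mathcal R}-1\Big|\bigg\}\xrightarrow{P}0 .
$$

*Consequently, let $S$ be any nonempty, possibly data-dependent, subset of $\Lambda\times H_n$, and let $(\hat\lambda,\hat h)\in S$ minimize $CV$ over $S$ to within one. Then*

$$
L(\hat\lambda,\hat h)\big/\inf_SL\xrightarrow{P}1.\tag{4.1}
$$

One may fix $\alpha$ at its quasi-likelihood estimate and select $(\gamma,h)$, as FWF suggest, or select $\alpha$ as well. If $S$ contains the unguided estimators, (4.1) shows that the result is asymptotically no worse than the best of them, however poor the guides are.

COROLLARY 1. *Assume the conditions of Theorem 3.*

(i) *Let $S=\Lambda_n\times H_n$, where $\inf_{\Lambda_n}\Theta\to\Theta_*>0$ in probability. Suppose that $H_n$ contains*

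$$
h_*=\Big\{\frac{\tau\int K^{*2}}{(2p+2)\kappa^2\Theta_*n}\Big\}^{1/(2p+3)} .
$$

*Then $\Theta(\hat\lambda)\to\Theta_*$ and $\hat h/h_*\to1$ in probability. For each $x\in(0,1)$,*

$$
\sqrt{n\hat h}\,\big\{\hat\eta_{\hat\lambda,\hat h}(x)-\eta_0(x)-\kappa\hat h^{p+1}B_{\hat\lambda}(x)\big\}\xrightarrow{\mathcal D}N\Big(0,\sigma^2(x)\int K^{*2}\Big).
$$

(ii) *Let $\tilde\eta$ be an uncorrected parametric fit. Suppose that, for some nonrandom continuous $G_0$ of bounded variation, the supremum norm and the total variation of $\tilde\eta-G_0$ are $O_P(n^{-1/2})$. Add $\tilde\eta$ to the candidates, with score $-\sum_i\ell(\tilde\eta(X_i),Y_i)$. Then* (4.1) *holds for the enlarged set. If $G_0=\eta_0$, then $\tilde\eta$ is selected with probability tending to one, and the average loss $L/n$ is $O_P(1/n)$.*

**5. Discussion.** Theorems 1 and 3 justify the guided method as it is used in practice, with every ingredient chosen from one sample. They bypass the plug-in estimator of $\theta_\gamma$ proposed by FWF, whose convergence we do not study.

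Some limitations remain. Theorem 3 concerns odd $p$ and nonvanishing weights. For even $p$, the boundary generally dominates the integrated bias, and a finer expansion would be needed. Theorem 2 treats a nonrandom guide. All results are for one covariate and a fixed $\eta_0$. In particular, no uniformity in $\eta_0$ is claimed in Corollary 1(ii).

## APPENDIX: CONDITIONS AND PROOFS

Put $\ell^*(y)=\sup_t\ell(t,y)$. We use the following conditions.

(A1) $m\in C^3(\mathbb R)$ and $m'>0$. The function $V$ is positive and $C^2$ on the range of $m$.

(A2) $f$, $v$ and $\eta_0$ are continuous on $[0,1]$, $f$ and $v$ are positive, and $\eta_0$ has bounded variation. The conditional laws of $\varepsilon^2$ given $X=x$ are uniformly integrable.

(A3) $K$ is a bounded symmetric density with support $[-1,1]$.

(A4) Either $\ell(\cdot,Y)$ is almost surely concave, or the conditional laws of $\ell^*(Y)$ given $X=x$ are uniformly integrable.

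Theorem 1 uses (A2) and (A4) only near $x_0$. For Section 4 we add the following.

(B1) $f$ is Lipschitz and $\eta_0\in C^{p+1}[0,1]$. The kernel $K$ is Lipschitz on $\mathbb R$, and $K'$ has bounded variation.

(B2) For some $q\ge4$, $E(|\varepsilon|^q\mid X=x)$ is bounded. In the nonconcave case, so is $E(\ell^*(Y)^q\mid X=x)$. Moreover, $\bar h\to0$ and $\underline h(n\underline h)^{q/2}\to\infty$.

(B3) $\Lambda$ is a compact metric space, $\lambda\mapsto(G_\lambda,w_\lambda)$ is continuous into $C^{p+1}[0,1]^2$, and no $w_\lambda$ has a zero.

Probabilities are outer probabilities where necessary. For a function $u$ on an interval, let $\|u\|_V$ be its supremum norm plus its total variation. This norm is submultiplicative. For a signed measure $\nu$, let $\|\nu\|_*=\sup_I|\nu(I)|$, where $I$ ranges over intervals, including single points. Summation by parts gives

$$
\Big|\int u\,d\nu\Big|\le\|u\nu\|_*\le\|u\|_V\|\nu\|_*.\tag{A.1}
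$$

This bound holds for every realization of the data, which is why the dependence of the guide on the sample does no harm. For i.i.d. pairs $(X_i,\xi_i)$, we also have

$$
E\sup_I\Big|\sum_i\xi_i1\{X_i\in I\}-nE\xi1\{X\in I\}\Big|^2\le CnE\xi^2.\tag{A.2}
$$

To see this, symmetrize, order the terms by $X_i$ and apply Doob's inequality.

We rewrite (2.2) in local coordinates. Fix $x$ and a polynomial $P_0$ of degree at most $p$, and normalize $w(x)=1$. As functions of $z=(u-x)/h$, put

$$
t_0=\eta_0(u),\quad \omega=w(u),\quad \psi=\omega Z,\quad R=(\eta_0-G-wP_0)(u),\quad e_b=b^T\psi-R.
$$

The local model consists of the functions $t_0+e_b$. With $z_i=(X_i-x)/h$, let

$$
\pi=\frac1{nh}\sum_iK(z_i)\delta_{z_i},\qquad\nu=\frac1{nh}\sum_iK(z_i)\varepsilon_i\delta_{z_i}.
$$

By (2.1), $n^{-1}$ times (2.2) equals, up to a constant,

$$
F(b)=\int\{\theta(t_0+e_b)-\theta(t_0)\}\,d\nu-\int d(t_0,t_0+e_b)\,d\pi.\tag{A.3}
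$$

The noise-free criterion $\bar F$ is (A.3) with $\nu=0$ and with $\pi$ replaced by $\bar\pi=K(z)f(x+hz)\,dz$. For any criterion of the form (A.3), define $r=\|R\|_V+\|\nu\|_*$ and

$$
A=\int(m'\theta')(t_0)\psi\psi^Td\pi,\qquad W=\int\theta'(t_0)\psi\,d\nu+\int(m'\theta')(t_0)R\psi\,d\pi .
$$

LEMMA 1. *Suppose that $\|t_0\|_V$, $\|\psi\|_V$, the mass of $\pi$ and $|A^{-1}|$ are at most $C_0$. There are positive constants $r_0,c_1,C$, depending only on $C_0,m,V,p$, with the following property. If $r\le r_0$, then on the ball $|b|\le c_1$,*

$$
|F''(b)+A|\le C(r+|b|)\le1/(2C_0).
$$

*The unique maximizer $b^*$ of $F$ on this ball is interior, and satisfies $|b^*|\le Cr$ and $|b^*-A^{-1}W|\le Cr^2$.*

PROOF. Differentiating (A.3) gives

$$
F'(b)=\int\theta'(t_0+e_b)\psi\,d\nu-\int\{m(t_0+e_b)-m(t_0)\}\theta'(t_0+e_b)\psi\,d\pi.\tag{A.4}
$$

Hence $F'(b)=W-Ab+\mathcal E(b)$, where $\mathcal E(b)=\int u_b\,d\nu-\int\tilde u_b\,d\pi$ and

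$$
u_b=e_b\psi\int_0^1\theta''(t_0+ye_b)\,dy,\qquad
\tilde u_b=\big[\{m(t_0+e_b)-m(t_0)\}\theta'(t_0+e_b)-(m'\theta')(t_0)e_b\big]\psi .
$$

By (A1), $\theta\in C^3$. So, for $r,|b|\le1$,

$$
\|u_b\|_V\le C(r+|b|),\qquad\|\tilde u_b\|_\infty\le C(r+|b|)^2.\tag{A.5}
$$

Likewise $\|\partial_bu_b\|_V\le C$ and $\|\partial_b\tilde u_b\|_\infty\le C(r+|b|)$. By (A.1), $|\mathcal E(b)|\le C(r+|b|)^2$ and $|\mathcal E'(b)|\le C(r+|b|)$.

Thus $F$ is strongly concave on a fixed small ball. Since $|F'(0)|\le Cr$, its maximizer there has norm at most $Cr$ and is interior. Finally, $Ab^*=W+\mathcal E(b^*)$. □

The next lemma replaces concavity by a truncation argument in the spirit of Wald (1949). Let $[t]_M$ be the point of $[-M,M]$ nearest to $t$, and put

$$
\zeta_M(y)=\sup_t\{\ell(t,y)-\ell([t]_M,y)\}=\int_M^\infty(y-m)_+\theta'+\int_{-\infty}^{-M}(m-y)_+\theta'.
$$

This function is convex in $y$ and is at most $\ell^*$. It decreases to zero as $M\to\infty$ wherever $\ell^*$ is finite. By convexity, the convergence is uniform on each of the compact intervals $\{\ell^*\le C\}$. The second alternative in (A4) therefore gives

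$$
\sup_xE\{\zeta_M(Y)\mid X=x\}\to0\qquad(M\to\infty).\tag{A.6}
$$

Put $\Xi_M=(nh)^{-1}\sum_iK(z_i)\zeta_M(Y_i)$ for $F$, and $\Xi_M=0$ for $\bar F$.

LEMMA 2. *Let $h\le1/2$. Let $t_*$ and $f_*>0$ be constants with $|t_*|,f_*,1/f_*\le C_0$, and put*

$$
\chi=r+\|\omega-1\|_V+\|t_0-t_*\|_V+\|\pi-f_*K\,dz\|_* ,
$$

*with all norms taken on $D$. If $\chi$ is small enough, Lemma 1 applies. If in addition $F$ is concave, $b^*$ is its unique global maximizer. Without concavity, there is $c_2>0$, not depending on $M$, such that the same conclusion holds whenever, for some $M\ge C_0+1$,*

$$
\Xi_M+C_M\,\chi\,\{1+|\nu|(D)\}<c_2.
$$

PROOF. The set $D$ contains $[0,1]$ or $[-1,0]$. So $N$ is uniformly positive definite, and (A.1) shows that $A$ is too when $\chi$ is small. The concave case is then immediate.

In general, put $y_b=[t_0+e_b]_M$ and $\tilde y_b=[t_*+b^TZ]_M$, and assume $\chi\le1/2$. Then $|y_b-\tilde y_b|\le7M\chi$ for every $b$. Indeed, where $|b^TZ|\le6M$ the untruncated functions differ by at most this amount, and elsewhere both are truncated to the same endpoint.

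The function $\tilde y_b$ has at most $p+1$ monotone pieces, so $\|\tilde y_b\|_V\le CM$ uniformly in $b$. Replace $t_0+e_b$ by $y_b$ in (A.3), at a cost of at most $\Xi_M$. Then replace $(y_b,t_0)$ by $(\tilde y_b,t_*)$ and use (A.1). This gives

$$
F(b)\le\Xi_M+C_M\chi\{1+|\nu|(D)\}-f_*\int_Dd(t_*,\tilde y_b)K .
$$

The function $d(t_*,t)$ increases as $t$ moves away from $t_*$. Hence $d(t_*,\tilde y_b)\ge C^{-1}\min\{(b^TZ)^2,1\}$, with $C$ free of $M$.

The integral of this lower bound against $K$ increases along rays in $b$. It is positive and continuous on the sphere $|b|=c_1$. So $f_*\int_Dd(t_*,\tilde y_b)K\ge2c_2$ for all $|b|\ge c_1$ and some $c_2>0$. Thus $F<-c_2$ outside the ball, whereas $F(b^*)\ge F(0)\ge-Cr^2>-c_2$ for small $\chi$. □

PROOF OF THEOREM 1. (i) Take $P_0$ to be the constant $\eta_0(x)-G(x)$. A continuous function of bounded variation has vanishing variation on shrinking intervals. So the hypotheses give

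$$
\|R\|_V+\|\omega-1\|_V+\|t_0-\eta_0(x_0)\|_V=o_P(1).
$$

Next,

$$
\|\nu\|_*+\|\pi-\bar\pi\|_*=O_P\{(nh)^{-1/2}\}.\tag{A.7}
$$

For nonrandom $h$, this is (A.2) with $\xi_i=K(z_i)\varepsilon_i$ and with $\xi_i=K(z_i)$. For random $h$, apply (A.2) with $1\{|X_i-x|\le2h_n\}$ in place of $K(z_i)$, and then use (A.1) with $u=K$.

Markov's inequality gives $|\nu|(D)=O_P(1)$. In the nonconcave case, it also shows, with (A.6), that $\Xi_M$ is small with high probability when $M$ is large. Lemmas 1 and 2 now show that $F$ and $\bar F$ have unique global maximizers $\hat b$ and $\bar b$, both $o_P(1)$. Moreover, $\hat\beta-\bar\beta=\hat b-\bar b$.

Since $\bar F'(\bar b)=0$, (A.4) gives

$$
F'(\bar b)=\int\theta'(t_0+e_{\bar b})\psi\,d\nu-\int\{m(t_0+e_{\bar b})-m(t_0)\}\theta'(t_0+e_{\bar b})\psi\,d(\pi-\bar\pi).
$$

In the norm $\|\cdot\|_V$, the first integrand is $\theta'(\eta_0(x_0))Z+o_P(1)$ and the second is $o_P(1)$. By Lemma 1, $F''=-(\rho f)(x_0)N+o_P(1)$ on the segment from $\bar b$ to $\hat b$. Using (A.1) and (A.7), we obtain

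$$
\hat b-\bar b=\{m'(\eta_0(x_0))f(x_0)N\}^{-1}\int Z\,d\nu+o_P\{(nh)^{-1/2}\}.
$$

For $h=h_n$, the vector $\sqrt{nh}\int Z\,d\nu$ is a sum of centered i.i.d. terms, with covariance $(vf)(x_0)T+o(1)$. Lindeberg's condition follows from (A2), (A3) and $nh\to\infty$.

For random $h$, absolute continuity gives $\|s^{-1}(KZ)(\cdot/s)-KZ\|_V\to0$ as $s\to1$. By (A.1), replacing $h$ by $h_n$ changes $\int Z\,d\nu$ by $o_P\{(nh)^{-1/2}\}$. It changes $N$ and $T$ by $o_P(1)$. This proves (i).

(ii) Now take $P_0$ to be the Taylor polynomial of $\phi$ at $x$. Then $\bar b=\bar\beta-\beta^0$, $R=w(\phi-P_0)$ and $\|R\|_V=O_P(h^{p+1})$. Lemma 1, applied to $\bar F$, gives $\bar b=A^{-1}W+O_P(h^{2p+2})$, where

$$
A=\int_Da(x+hz)ZZ^TK,\qquad W=\int_Da(x+hz)(\phi-P_0)(x+hz)ZK .
$$

Tightness makes the highest derivatives equicontinuous with high probability. Hence $A=a(x)N+o_P(1)$ and $W=a(x)h^{p+1}\phi_1\mathbf s_1+o_P(h^{p+1})$, which gives the first expansion. Under the stronger hypotheses,

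$$
\begin{aligned}
A&=a(x)N+ha'(x)N_1+o_P(h),\\
W&=a(x)h^{p+1}\phi_1\mathbf s_1+h^{p+2}\{a(x)\phi_2+a'(x)\phi_1\}\mathbf s_2+o_P(h^{p+2}).
\end{aligned}
$$

Since $2p+2>p+2$ for $p\ge1$, the second expansion follows. □

PROOF OF THEOREM 2. Put $\omega_n(z)=\pm w(x+hz)/|hG'(x_*)|^\gamma$. With the appropriate sign, $\omega_n\to\omega_c$ uniformly on $[-1,1]$. Also $G(x+hz)\to0$ uniformly. Write the normalized criterion as

$$
F_n(b)=\frac1{nh}\sum_iK(z_i)\,\ell\big(G(X_i)+\omega_n(z_i)b^TZ(z_i),Y_i\big).
$$

The function $\ell$ and its first three derivatives are affine in $y$, with continuous coefficients. By the law of large numbers, $F_n$ and $EF_n$ converge to $f(x_*)F_c$, together with two derivatives, uniformly on compact sets. For $F_n$ the convergence is in probability.

The function $\ell(\cdot,\mu_*)$ has a negative second derivative and attains its maximum. So $F_c$ is strictly concave, tends to $-\infty$ at infinity, and has $H_c$ positive definite. By concavity, the maximizers $\hat b$ of $F_n$ and $\bar b$ of $EF_n$ converge to $b_c$.

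The vector $\sqrt{nh}\,F_n'(\bar b)$ is a sum of centered i.i.d. terms. Its covariance tends to $f(x_*)\Sigma_c$, and it satisfies Lindeberg's condition. A Taylor expansion of $F_n'(\hat b)=0$ gives the stated limit, because $\hat\eta(x)=G(x)+\omega_n(0)\hat b_0$ and similarly for $\bar\eta(x)$.

If $\eta_0(x_*)=0$, then $b_c=0$. Suppose that $\eta_0(x_*)\ne0$. By strict concavity, $b_c$ is continuous in $c$, so $t_c(0)=\omega_c(0)\mathbf e_0^Tb_c\to0$ as $c\to0$. Hence $|t_c(0)-\eta_0(x_*)|\ge|\eta_0(x_*)|/2$ for $c$ in some interval $I$ around zero. Moreover,

$$
h^{-1}\int_0^1(\hat\eta-\eta_0)^2\ge\int_I\min\{(\hat\eta-\eta_0)^2(x_*+ch),1\}\,dc .
$$

By bounded convergence, the right side tends in mean to a positive constant.

Next, take a compact interval $J\subset(0,1)$ on which $G\ne0$. For $x\in J$, Theorem 1 applies with a nonrandom centering. So, for every $y>0$,

$$
\limsup_nP\{|\hat\eta(x)-\eta_0(x)|\le y(nh)^{-1/2}\}\le Cy .
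$$

By Fatou's lemma and Markov's inequality, such points $x$ fill more than half of $J$ with probability at most $2Cy+o(1)$. Otherwise, the integrated squared error is at least $y^2|J|/(2nh)$. Together, the two bounds give (3.1). □

PROOF OF PROPOSITION 1. The map $\lambda\mapsto B_\lambda$ is continuous into $C[0,1]$. In case (a), the normalized functions therefore form a compact set, which is equicontinuous.

In case (b), the map is analytic, since $C^{p+1}[0,1]$ is a Banach algebra and differentiation is a bounded linear map. Fix $\lambda_0\in\Lambda$. On a small complex polydisc $\mathcal U$ about $\lambda_0$, the map is given by a power series that converges uniformly in $C[0,1]$. In particular, $B_\lambda(x)$ is bounded and uniformly continuous on $\mathcal U\times[0,1]$.

We use two classical facts [Hörmander (1990), Section 6.3]. First, the ring of holomorphic germs at a point is Noetherian. Second, if holomorphic functions converge uniformly on a neighborhood of the point and their germs lie in an ideal, then so does the germ of the limit.

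By the first fact, the ideal generated by the germs at $\lambda_0$ of $\lambda\mapsto B_\lambda(x)$, $x\in[0,1]$, is generated by those of finitely many points $x_1,\dots,x_l$. By the second, the bounded holomorphic functions on $\mathcal U$ with germs in this ideal form a Banach space under the supremum norm. This space is the union over integers $j\ge1$ of the closed, convex, symmetric sets

$$
\Big\{\Phi:\ |\Phi(\lambda)|\le j\sum_{i\le l}|B_\lambda(x_i)|\ \text{ for all }\lambda\in\mathcal U\text{ with }|\lambda-\lambda_0|<1/j\Big\}.
$$

By Baire's theorem, one of them contains a ball about zero. Applying this to $\Phi(\lambda)=B_\lambda(x)-B_\lambda(x')$ gives, for all $\lambda$ in a fixed neighborhood of $\lambda_0$,

$$
|B_\lambda(x)-B_\lambda(x')|\le C\|B_\lambda\|_\infty\sup_{\lambda'\in\mathcal U}|B_{\lambda'}(x)-B_{\lambda'}(x')| .
$$

The supremum tends to zero with $|x-x'|$. Finitely many such neighborhoods cover $\Lambda$. □

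PROOF OF THEOREM 3. All order symbols are uniform in $(\lambda,h)\in\Lambda\times H_n$, in $x$, and in the indices of blocks and observations. Put $\delta=h^{p+1}\|B_\lambda\|_\infty$. By (E), $\Theta(\lambda)\asymp\|B_\lambda\|_\infty^2$.

We also have $\kappa\ne0$. Indeed, $-\int z^{p+1}K^*$ is the value at zero of the monic orthogonal polynomial of degree $p+1$ for the weight $K$. That polynomial is even and has only simple zeros. Consequently,

$$
\mathcal R\asymp n\delta^2+1/h.
$$

*Step 1: Bounds on the noise.* If $E(|\xi|^q\mid X=x)$ is bounded, then

$$
\sup_{|I|\le4h}\frac1{nh}\Big|\sum_i\xi_i1\{X_i\in I\}-nE\xi1\{X\in I\}\Big|=o_P(1).\tag{A.8}
$$

To prove this, we may assume $\xi\ge0$. Fix $y\in(0,1)$. For a dyadic interval $J$ with $|J|\ge y\underline h/2$, Rosenthal's inequality shows that the centered sum over $J$ exceeds $yn|J|$ in modulus with probability at most $C_y(n|J|)^{-q/2}$. The sum of these probabilities is at most $C_y/\{\underline h(n\underline h)^{q/2}\}$, which tends to zero. Approximating $I$ from inside and outside by dyadic intervals with a common length in $(yh/2,yh]$ bounds the left side of (A.8) by $Cy$, with probability tending to one.

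Partition $[0,1]$ into blocks $I_k$ with lengths in $[h/2,h]$ and left endpoints $x_k$. Put

$$
\Delta_k=\frac1{nh}\sup_{I\subset[x_k-2h,\,x_k+2h]}\Big|\sum_{X_i\in I}\varepsilon_i\Big|,\qquad r_k=\Delta_k+\delta .
$$

We claim that

$$
\max_kr_k=o_P(1),\qquad nh\sum_kr_k^2=O_P(\mathcal R),\qquad nh\max_kr_k^2=o_P(\mathcal R).\tag{A.9}
$$

The first assertion follows from (A.8). For the others, let $M_J=\sup_{I\subset J}|\sum_{X_i\in I}\varepsilon_i|$ for dyadic $J$ with $\underline h/2\le|J|\le\bar h$, and let $n_J$ be the number of design points in $J$. Given the design, the $M_J$ of a given level are independent. By the Doob and Rosenthal inequalities, their conditional second and fourth moments are at most $Cn_J$ and $Cn_J^2$. Summing over all levels gives

$$
\sum_JEM_J^4\le Cn^2\bar h=o(n^2).
$$

Thus $\max_JM_J^2=o_P(n)$. At each level, $\sum_JM_J^2$ has conditional mean at most $Cn$. The expected conditional variances of these sums add up to $o(n^2)$, so the sums are $O_P(n)$ simultaneously over all levels.

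Each window $[x_k-2h,x_k+2h]$ is covered by boundedly many dyadic intervals with length in $(h/2,h]$, and each such interval is used boundedly often. Hence $nh\sum_k\Delta_k^2=O_P(1/h)$ and $nh\max_k\Delta_k^2=o_P(1/h)$, which proves (A.9).

Now apply (A.8) to $1$, $\varepsilon$, $|\varepsilon|$ and, in the nonconcave case, $\zeta_M(Y)$. Together with (A.6), this verifies the hypotheses of Lemma 2 simultaneously for all $x,\lambda,h$, with $P_0$ the Taylor polynomial of $\phi=(\eta_0-G_\lambda)/w_\lambda$ at $x$.

Deleting one observation changes $\|\nu\|_*$ by at most $C\max_k\Delta_k$ and $\pi$ by a mass $O(1/(nh))$. It does not increase $|\nu|(D)$ or $\Xi_M$. So, with probability tending to one, all full and leave-one-out fits are the maximizers described in Lemma 1. The remaining bounds are stated on events with probability tending to one.

*Step 2: Expansion on a block.* Fix $k$. Use the base point $x_k$, with $z=(u-x_k)/h\in[-2,2]$, $w(x_k)=1$ and $P_0$ the Taylor polynomial of $\phi$ at $x_k$. Since $\phi^{(p+1)}=B_\lambda/w$, Taylor's formula and (E) give

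$$
\|R\|_V\le C\delta,\qquad\big\|R-h^{p+1}B_\lambda(x_k)z^{p+1}/(p+1)!\big\|_V=o(\delta).\tag{A.10}
$$

Let $\pi^\circ$ and $\nu^\circ$ be $\pi$ and $\nu$ without the kernel factor, restricted to $[-2,2]$. Then $\|\nu^\circ\|_*\le\Delta_k$. By (A.8), $\|\pi^\circ-f(x_k)\,dz\|_*=o_P(1)$ on the rescaled support of $X$.

The fit at $x=x_k+hs\in I_k$ maximizes (A.3) with the same $t_0,\psi,R$ and with the measures $K(\cdot-s)\pi^\circ$ and $K(\cdot-s)\nu^\circ$. Denote the corresponding quantities by $F_s,A_s,W_s,\mathcal E_s$ and the global maximizer by $b_s$. The Taylor polynomials at $x$ and $x_k$ differ by $O(\delta)$ on the window. So Step 1 gives $b_s=o_P(1)$, and $b_s$ is the maximizer of Lemma 1 in these coordinates as well.

For a function of $s$, let $\|\cdot\|_L$ be its supremum norm plus its Lipschitz constant. By (B1),

$$
\|K(\cdot-s)-K(\cdot-s')\|_V\le C|s-s'|.\tag{A.11}
$$

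Therefore (A.1) and (A.5) give $\|A_s\|_L\le C$, $\|W_s\|_L\le Cr_k$, and $\|\mathcal E_s(b)\|_L\le Cr_k^2$ for each fixed $|b|\le Cr_k$. In particular, $|F_s'(b_{s'})|\le Cr_k|s-s'|$. Strong concavity then yields $|b_s-b_{s'}|\le Cr_k|s-s'|$. Since $|\mathcal E_s'(b)|\le Cr_k$ for $|b|\le Cr_k$, we obtain

$$
\|b_s-A_s^{-1}W_s\|_L=\|A_s^{-1}\mathcal E_s(b_s)\|_L\le Cr_k^2 .
$$

The estimation error is $e(x):=\hat\eta(x)-\eta_0(x)=b_s^T\psi(s)-R(s)$. Hence $\|e\|_V\le Cr_k$ on $I_k$.

Call $I_k$ interior if $[x_k-2h,x_k+2h]\subset[0,1]$. Only boundedly many blocks are not interior. On an interior block, replace $\omega$ by $1$, $t_0$ by $\eta_0(x_k)$, $\pi^\circ$ by $f(x_k)\,dz$, and $R$ by its leading term in (A.10). By (A.1) and (A.11), this changes $A_s$ by $o_P(1)$ and $W_s$ by $o_P(r_k)$ in $\|\cdot\|_L$. What remains is an ordinary local polynomial fit with uniform design, for which

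$$
Z(s)^T\Big\{\int ZZ^TK(\cdot-s)\Big\}^{-1}Z(z)K(z-s)=K^*(z-s).
$$

Also, $\int K^*(z-s)z^{p+1}dz-s^{p+1}=(p+1)!\,\kappa$. Define

$$
U(x)=\frac{1}{nh\,m'(\eta_0(x))f(x)}\sum_jK^*\Big(\frac{X_j-x}h\Big)\varepsilon_j .
$$

Let $\tilde B$ be the piecewise linear interpolant of $\kappa h^{p+1}B_\lambda$ on $\lceil h^{-1/4}\rceil$ equal cells. By (E), its uniform error is $o(\delta)$. Its Lipschitz constant is at most $C\delta h^{-1/4}$, so its variation on a block is $o(\delta)$. Since $f$ and $\eta_0$ are Lipschitz, we conclude that

$$
\|e-U-\tilde B\|_V=o_P(r_k)\quad\text{on each interior block}.\tag{A.12}
$$

On every block, $e$, $U$ and $\tilde B$ all have norm $\|\cdot\|_V$ at most $Cr_k$.

*Step 3: The loss and the fitted likelihood.* Put $\theta_0'=\theta'(\eta_0)$ and

$$
\Gamma=\sum_i\varepsilon_i\{\theta(\hat\eta(X_i))-\theta(\eta_0(X_i))\}.
$$

By (2.1),

$$
-\sum_i\ell(\hat\eta(X_i),Y_i)=C_n+L-\Gamma.\tag{A.13}
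$$

We have $d(\eta_0,\eta_0+e)=\rho e^2/2+O(|e|^3)$. Also, on $I_k$, $\|\theta(\eta_0+e)-\theta(\eta_0)-\theta_0'e\|_V\le Cr_k^2$. Apply (A.1), (A.8) and (A.12) block by block. The errors are $o_P(nhr_k^2)$ on interior blocks and $O_P(nhr_k^2)$ on the others. By (A.9),

$$
L=\frac n2\int\rho f(U+\tilde B)^2+o_P(\mathcal R),\qquad
\Gamma=\sum_i\varepsilon_i\{\theta_0'(U+\tilde B)\}(X_i)+o_P(\mathcal R).
$$

The pure bias term satisfies $n\int\rho f\tilde B^2=\kappa^2nh^{2p+2}\Theta(\lambda)+o(\mathcal R)$.

The two terms that are linear in the errors have the form $\sum_i\varepsilon_iu(X_i)$. In $\Gamma$, $u=\theta_0'\tilde B$. In $n\int\rho fU\tilde B$, $u$ is the convolution of $\theta_0'\tilde B1_{[0,1]}$ with $K^*(\cdot/h)/h$. In both cases, $\|u\|_V\le C\delta h^{-1/4}$ on $[0,1]$. By (A.1) and (A.2), these terms are

$$
O_P(\sqrt n\,\delta h^{-1/4})=O_P\{h^{1/4}(n\delta^2+1/h)\}=o_P(\mathcal R).
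$$

There remain $Q_1(h)=n\int\rho fU^2$ and $Q_2(h)=\sum_i\varepsilon_i(\theta_0'U)(X_i)$, which do not depend on $\lambda$. Direct calculation gives

$$
hEQ_1(h)=\tau\int K^{*2}+o(1),\qquad hEQ_2(h)=\tau K^*(0).
$$

Each $Q_l$ has the form $\sum_{i,j}\varepsilon_i\varepsilon_j\Omega_h(X_i,X_j)$, where $\Omega_h$ is locally Lipschitz in $h$ and

$$
|\Omega_h(x,x')|+h|\partial_h\Omega_h(x,x')|\le C(nh)^{-1}1\{|x-x'|\le2h\}.
$$

Terms belonging to different unordered pairs $\{i,j\}$ are uncorrelated. So both $Q_l$ and $hQ_l'$ have variance at most $C(n^2h+n)/(nh)^2\le C/h$. For $\Phi(h)=h(Q_l-EQ_l)$, it follows that

$$
E\sup_{H_n}|\Phi|\le E|\Phi(\bar h)|+\int_{\underline h}^{\bar h}E|\Phi'(h)|\,dh\le C\bar h^{1/2}\to0 .
$$

We have proved that

$$
L=\mathcal R+o_P(\mathcal R),\qquad\Gamma=\tau K^*(0)/h+o_P(\mathcal R).\tag{A.14}
$$

*Step 4: Leaving one out.* This step makes uniform the usual influence approximation [see Loader (1999)]. Use the base point $X_i$, and write $\hat\eta_i=\hat\eta(X_i)$ and $\hat\eta_{-i}=\hat\eta^{(-i)}(X_i)$. At the full-sample maximizer, the leave-one-out criterion has gradient $-(nh)^{-1}K(0)\ell'(\hat\eta_i,Y_i)\mathbf e_0$. By Step 1, its Hessian between the two maximizers is $-(\rho f)(X_i)N+o_P(1)$. Hence

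$$
\hat\eta_i-\hat\eta_{-i}=(nh)^{-1}a_i\,\ell'(\hat\eta_i,Y_i).
$$

Here $a_i=O_P(1)$, and $a_i=K^*(0)/(\rho f)(X_i)+o_P(1)$ when $X_i\in[h,1-h]$.

For $t$ between $\hat\eta_{-i}$ and $\hat\eta_i$, we have $\ell'(t,Y_i)=\theta_0'(X_i)\varepsilon_i+o_P(1)(1+|\varepsilon_i|)$. The mean value theorem gives

$$
CV+\sum_i\ell(\hat\eta_i,Y_i)=\frac1{nh}\sum_i\big\{a_i\theta_0'(X_i)^2\varepsilon_i^2+o_P(1)(1+\varepsilon_i^2)\big\}.
$$

The points within $\bar h$ of the boundary contribute $o_P(1/h)$. Since $\theta_0'^2/\rho=1/V(\mu)$, the law of large numbers shows that the right side is $\{\tau K^*(0)+o_P(1)\}/h$. Combining this with (A.13) and (A.14) gives $CV-C_n=\mathcal R+o_P(\mathcal R)$.

Finally, $\inf\mathcal R\ge1/(C\bar h)\to\infty$, so (4.1) follows. □

PROOF OF COROLLARY 1. (i) Let $\mathcal R_*$ be the value of $\mathcal R$ at $\Theta=\Theta_*$ and $h=h_*$, and put $y=\hat h/h_*$. Theorem 3 gives

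$$
\frac{\mathcal R(\hat\lambda,\hat h)}{\mathcal R_*}=\frac{\{\Theta(\hat\lambda)/\Theta_*\}y^{2p+2}+(2p+2)/y}{2p+3}\le1+o_P(1).
$$

We have $\Theta(\hat\lambda)\ge\Theta_*-o_P(1)$, and $y^{2p+2}+(2p+2)/y$ has its unique minimum $2p+3$ at $y=1$. Hence $y\to1$ and $\Theta(\hat\lambda)\to\Theta_*$ in probability. By (B3), the selected guide is tight in $C^{p+1}$. Theorem 1 with $h_n=h_*$ now gives the limit law.

(ii) By (2.1), (A.1) and (A.2), the score of $\tilde\eta$ differs from $C_n+L(\tilde\eta)$ by $O_P(\sqrt n)\,\|\theta(\tilde\eta)-\theta(\eta_0)\|_V$.

If $G_0\ne\eta_0$, then $L(\tilde\eta)/n$ tends in probability to a positive constant. The difference is then $o_P(L(\tilde\eta))$, and (4.1) persists.

If $G_0=\eta_0$, both the difference and $L(\tilde\eta)$ are $O_P(1)$. By Theorem 3, the infima of $L$ and of $CV-C_n$ over the other candidates tend to infinity in probability. So, with probability tending to one, $\tilde\eta$ is both the selected candidate and the best one. □
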